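\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rr}{\varrho}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title{Sharp partial regularity for $p(x)$-harmonic maps\\ into arbitrary compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
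\maketitle

\begin{abstract}
We study local minimizers of $\int k(x)|Du|^{p(x)}\,dx$ with values in a compact manifold, where $k>0$ and $p>1$ are H\"older continuous. Near every point at which $p$ is not an integer, the singular set is $(n-[p]-1)$-rectifiable and has finite upper Minkowski content, whatever the target. The same is true where $p$ equals an integer $\ell$, if the target is $(\ell-1)$-connected. For general targets, integer values of $p$ can produce singular sets of positive Lebesgue measure. We characterize the targets for which this never happens. In particular, partial regularity holds for all targets if and only if $n\le 3$.
\end{abstract}

\tableofcontents

\section*{Introduction}
We determine the targets for which manifold constrained $p(x)$-harmonic maps are partially regular, and we describe their singular set. These maps are the local minimizers of
\begin{equation}\label{E}
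W^{1,p(\cdot)}(\Omega,\M)\ni w\mapsto \mathcal E(w,\Omega):=\int_\Omega k(x)|Dw|^{p(x)}\,dx .
\end{equation}
Here $\Omega\subset\R^n$ is open and bounded, $\M\subset\R^N$ is a compact manifold, $k$ and $p$ are H\"older continuous, and $1<\gamma_1:=\inf p\le\gamma_2:=\sup p$. The precise assumptions are (P), (K) and (M) in Section \ref{S1}. The singular set $\Sigma(u)$ is the complement in $\Omega$ of the largest open set on which $u$ is continuous.

We first recall what is known. When the exponent is constant, Schoen \& Uhlenbeck \cite{SU}, Hardt \& Lin \cite{HL} and Luckhaus \cite{Lu} proved that $\dim_{\Hm}\Sigma(u)\le n-[p]-1$ for every compact target. For smooth coefficients, rectifiability and finiteness of the Minkowski content are due to Naber \& Valtorta \cite{NV} if $p=2$ and to Vedovato \cite{Ve} for other constant exponents; see also \cite{NVV}. Variable exponent energies go back to Zhikov \cite{Zh}. Unconstrained minimizers were studied by Coscia \& Mingione \cite{CM}, and maps with values in one chart by Ragusa, Tachikawa \& Takabayashi \cite{RTT} and Tachikawa \cite{Ta}.

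The closest work to ours is that of De Filippis \cite{DF}. Assuming that $\M$ is $([\gamma_2]-1)$-connected, she proved that $u$ is $C^{1,\beta_0}$ outside $\Sigma(u)$ and that $\Hm^{n-\gamma_1}(\Sigma(u))=0$. She obtained the bound $\dim_{\Hm}\Sigma(u)\le n-[\gamma_1]-1$ when, in addition, $p$ is Lipschitz, $\gamma_1\ge2$ and $k\equiv1$. The same topological condition is used in the boundary theory of Chlebicka, De Filippis \& Koch \cite{CDK}. Similar restrictions appear for double phase energies \cite{DM,DNP} and in results on smooth approximation \cite{ADP}.

This leaves two questions. Does the sharp theory for constant exponents extend to H\"older continuous data? Can the topological condition be removed? The answers depend on the integer values of $p$. We define the \emph{resonant set} by
\[
\Res:=\bigcup\big\{\Omega\cap\partial\{p=\ell\}\ :\ \ell\ge2 \text{ is an integer and $\M$ is not $(\ell-1)$-connected}\big\}.
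\]
It is relatively closed and nowhere dense. It is empty under the assumptions of \cite{DF}. It is also empty, for any target, if $p$ is constant or takes no integer value. Our first result is the following.

\begin{theorem}\label{T1}
Assume {\rm (P), (K), (M)} and let $u$ be a local minimizer of \eqref{E}. Then $u\in C^{1,\beta_0}_{\rm loc}(\Omega\setminus\Sigma(u),\M)$ for some $\beta_0=\beta_0(n,N,\gamma_1,\gamma_2,\alpha)>0$. Let $x_0\in\Omega\setminus\Res$ and $\ell:=[p(x_0)]$. There are $R>0$ and $c$, depending also on $u$ and $x_0$, such that:
\begin{itemize}
\item[i.] $\Sigma(u)\cap B_R(x_0)$ is empty if $n\le\ell$, and finite if $n=\ell+1$;
\item[ii.] if $n>\ell+1$, then $\Sigma(u)\cap B_R(x_0)$ is $(n-\ell-1)$-rectifiable and has finite $\Hm^{n-\ell-1}$-measure;
\item[iii.] for all $\rho\in(0,1)$,
\[
\big|\{x\in B_R(x_0):\ \dist(x,\Sigma(u))<\rho\ \text{ or }\ |Du(x)|>1/\rho\}\big|\le c\,\rho^{\ell+1}.
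\]
\end{itemize}
\end{theorem}

This contains and sharpens both theorems of \cite{DF}. The exponents are optimal. Indeed, the map $x\mapsto x'/|x'|\in\Sp^\ell$, where $x'=(x_1,\dots,x_{\ell+1})$, is minimizing for constant $p\in[\ell,\ell+1)$, $p>1$; see \cite{CG,HLW}.

Theorem \ref{T1} also shows that the regular set is always dense. Its measure depends on what happens on $\Res$. If the codimension $n-\ell$ is at most one, partial regularity survives there for every target.

\begin{theorem}\label{T2}
Assume {\rm (P), (K), (M)} and let $u$ be a local minimizer of \eqref{E}. Then
\[
\Sigma(u)\cap\{p\ge n\}=\emptyset\qquad\text{and}\qquad \Hm^1\big(\Sigma(u)\cap\{p=n-1\}\big)=0 .
\]
\end{theorem}

For every smaller integer $\ell\ge2$ it can fail.

\begin{theorem}\label{T3}
Let $\M$ satisfy {\rm (M)}, let $2\le\ell\le n-2$, and suppose that $\pi_{\ell-1}(\M)\ne0$. Let $\Omega=(0,1)^n$ and $\eta\in(0,1)$. There are an exponent $p\colon\overline\Omega\to[\ell-\eta,\ell]$, of class $C^{\varsigma}$ for every $\varsigma<n-\ell-1$, and a local minimizer $u\in W^{1,p(\cdot)}(\Omega,\M)$ of $\int_\Omega|Dw|^{p(x)}dx$ such that $|\Sigma(u)|\ge1-\eta$.
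\end{theorem}

Together, the three theorems give a characterization.

\begin{corollary}\label{C}
Let $\M$ satisfy {\rm (M)}, $n\ge2$ and $\gamma>1$. Consider all domains $\Omega\subset\R^n$, all $p,k$ satisfying {\rm (P), (K)} with $\gamma_2\le\gamma$, and all local minimizers $u$ of \eqref{E}. The following are equivalent:
\begin{itemize}
\item[a.] $\pi_j(\M)=0$ for $1\le j\le\min\{[\gamma],n-2\}-1$;
\item[b.] $\Hm^{n-\gamma_1}(\Sigma(u))=0$ always holds (for $\gamma_1\ge n$ this means $\Sigma(u)=\emptyset$);
\item[c.] $|\Sigma(u)|=0$ always holds.
\end{itemize}
If these conditions hold, $\gamma_1<n$ and $\gamma_1\ne n-1$, then $\Sigma(u)$ is $(n-[\gamma_1]-1)$-rectifiable.
\end{corollary}

Thus no topological condition is needed for $n\le3$, while for $n\ge4$ partial regularity already fails for $\M=\Sp^1$. We do not decide whether the last assertion extends to $\gamma_1=n-1$ when $\Res\neq\emptyset$. Nor do we claim that every resonant point is pathological.

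The main obstacle to Theorem \ref{T1} is a circularity pointed out in \cite[Section 2]{CDK}. For a variable exponent, the known monotonicity formula requires higher integrability. For a general target, higher integrability requires monotonicity. We break the circle by regularizing the competitors. For a constant non-integer exponent, a bound $A$ on the scaled energies improves integrability by an amount of order $1/\log A$ (Lemma \ref{high}). On a ball of radius $r$, this gain is larger than the oscillation $r^\alpha$ of $p$, even if one starts from the trivial energy bound $r^{-n}$. Monotonicity follows, and then higher integrability. We then adapt the method of \cite{NV}. Its errors are summable over scales, so $p$ and $k$ are never differentiated.

In Theorem \ref{T3}, topological defects are trapped in thin hollow tubes on which $p<\ell$. The accumulation of many cheap defects recalls Rivi\`ere's discontinuous weakly harmonic maps \cite{Ri}, but our maps are minimizers. The mechanism differs from that of the examples in \cite{FMM,BDS,ADP}, which rely on insufficient regularity in $x$. Our exponent is as smooth as one wishes when $n$ is large.

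\section{Notation, assumptions and setting}\label{S1}
Throughout, $n\ge2$, $B:=B_1(0)\subset\R^n$ and $\Sp:=\partial B$. The letter $c$ stands for a constant, at least one, which may change at each occurrence. We write $(f)_U=\fint_Uf$ for averages and $[t]$ for the integer part. Matrices carry the Euclidean norm, and $Dg$ is the tangential gradient if $g$ is defined on $\Sp$. A set is $m$-rectifiable if it is covered, up to an $\Hm^m$-null set, by countably many Lipschitz images of $\R^m$. We assume, for some $\alpha\in(0,1]$ and $\Lambda\ge1$:
\begin{itemize}
\item[(P)] $p\in C^{0,\alpha}(\Omega)$ and $1<\gamma_1=\inf_\Omega p\le\gamma_2=\sup_\Omega p<\infty$;
\item[(K)] $k\in C^{0,\alpha}(\Omega)$ and $\Lambda^{-1}\le k\le\Lambda$;
\item[(M)] $\M\subset\R^N$ is a compact connected $C^3$ submanifold without boundary.
\end{itemize}
Connectedness is harmless, since a Sobolev map on a ball takes values in one component. We say that $\M$ is $j$-connected if $\pi_i(\M)=0$ for $i\le j$. The nearest point projection $\Pi$ is $C^2$ near $\M$, and $D\Pi(\xi)$ has operator norm at most $1+c\dist(\xi,\M)$.

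The class $W^{1,p(\cdot)}(\Omega,\M)$ consists of the maps $w\in W^{1,1}(\Omega,\R^N)$ with $w\in\M$ a.e.\ and $|Dw|^{p(\cdot)}\in L^1(\Omega)$. A subscript, as in $W^{1,s}_w(O,\M)$, prescribes the trace on $\partial O$.

\begin{definition}
A map $u\in W^{1,p(\cdot)}(\Omega,\M)$ is a local minimizer of \eqref{E} if $\mathcal E(u,\Omega)\le\mathcal E(w,\Omega)$ whenever $w\in W^{1,p(\cdot)}(\Omega,\M)$ equals $u$ outside a compact subset of $\Omega$.
\end{definition}

This agrees with the notion used in \cite{DF}, because smooth $\R^N$-valued maps are dense under (P). From now on $u$ is a local minimizer. Differentiating the energy of $\Pi(u+t\varphi)$ at $t=0$ gives
\begin{equation}\label{EL}
\Big|\int_\Omega kp\,|Du|^{p-2}Du\cdot D\varphi\,dx\Big|\le c\int_\Omega|Du|^{p}|\varphi|\,dx
\end{equation}
for all bounded, compactly supported $\varphi\in W^{1,p(\cdot)}(\Omega,\R^N)$.

We put $u_{x,r}(y):=u(x+ry)$ and $p_{x,r}(y):=p(x+ry)$. The map $u_{x,r}$ is a local minimizer for the exponent $p_{x,r}$ and the coefficient $k_{x,r}(y):=r^{p(x)-p(x+ry)}k(x+ry)/k(x)$. On bounded sets and for small $r$,
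\begin{equation}\label{scale}
|p_{x,r}-p(x)|\le cr^\alpha,\qquad |r^{p(x)-p_{x,r}}-1|+|k_{x,r}-1|\le cr^{\alpha/2}.
\end{equation}
To change exponents we use, for $z\ge0$, $\eta>0$ and $s\le t$, the inequalities
\begin{equation}\label{elem}
z^s\le z^t+(t-s)\quad(s\ge1),\qquad |z^t-z^s|\le c(\eta,\gamma_1)(t-s)(1+z)^{t+\eta}\quad(s\ge\gamma_1-1).
\end{equation}

\section{Preliminaries}
We first list the results taken from the literature and prove a variant of Gehring's lemma. We then build the comparison maps.

\subsection{Known results and a lemma of Gehring type}

\begin{proposition}[{\cite{Uh,AF}, see \cite[Proposition 1]{DF}}]\label{uhl}
Let $t\in[\gamma_1,\gamma_2]$, and let $z\in W^{1,t}(B_\rr,\R^N)$ minimize $\int|Dz|^t$ for its own trace. There are $c$ and $\mu_0>0$, depending on $n,N,\gamma_1,\gamma_2$, such that for $0<\theta\le1$
\[
\fint_{B_{\theta\rr}}|Dz|^t\le c\fint_{B_\rr}|Dz|^t,\qquad \fint_{B_{\theta\rr}}|Dz-(Dz)_{B_{\theta\rr}}|^t\le c\,\theta^{\mu_0t}\fint_{B_\rr}|Dz|^t .
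\]
\end{proposition}

\begin{lemma}[{\cite[Lemmas 8 and 9]{DF}}]\label{df}
Let $U\subset\Omega$ be a ball of radius at most one. Suppose that $\M$ is $([\sup_Up]-1)$-connected, or that $\osc_Uu$ is small in terms of $\M$. There are $c$ and $\vartheta>0$ such that, for $B_{2r}\Subset U$,
\begin{align}
\fint_{B_r}|Du|^{p(y)}dy&\le c\fint_{B_{2r}}\Big|\frac{u-(u)_{B_{2r}}}{r}\Big|^{p(y)}dy,\label{cacc}\\
\fint_{B_r}(1+|Du|)^{(1+\vartheta)p(y)}dy&\le c\Big(\fint_{B_{2r}}(1+|Du|)^{p(y)}dy\Big)^{1+\vartheta}.\label{RHv}
\end{align}
\end{lemma}
Only the first alternative is stated in \cite{DF}. The topology is used there solely to replace $u-\zeta(u-(u)_{B_{2r}})$, with $\zeta$ a cutoff, by an $\M$-valued map with the same trace and comparable energy. Under the second alternative, composition with $\Pi$ does this.

The next statement is \cite[Lemma 1]{Lu} with one of the two maps constant, followed by composition with $\Pi$.

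\begin{lemma}[Luckhaus]\label{luck}
Let $s>1$, $A>0$ and $0<\lambda<1/2$. There is $\eps>0$ with the following property. If $g\in W^{1,s}(\Sp,\M)$ and $b\in\M$ satisfy $\int_\Sp|Dg|^s\le A$ and $\int_\Sp|g-b|^s\le\eps^s$, then some $w\in W^{1,s}_g(B,\M)$ satisfies
\[
\int_B|Dw|^s\le c(n,s,\M)\,\lambda\int_\Sp\big(|Dg|^s+\eps^{-s}|g-b|^s\big).
\]
\end{lemma}

For a finite measure $\mu$ and an integer $m\ge0$, let
\[
\beta_\mu^2(x,r):=\inf_L\ r^{-m-2}\int_{B_r(x)}\dist(z,L)^2\,d\mu(z),
\]
where $L$ ranges over the affine $m$-planes.

\begin{proposition}\label{reif}
Let $1\le m<n$.
\begin{itemize}
\item[i.] {\rm(\cite[Theorem 3.4]{NV}, see also \cite[Theorem 1.1]{Mi})} There are $\delta_n,D_n>0$ with the following property. Let $B_{t_i}(y_i)\subset B_{2t}(x)$ be disjoint balls and $\mu=\sum_it_i^m\delta_{y_i}$. If
\[
\int_{B_\rr(x')}\int_0^\rr\beta^2_\mu(y,s)\,\frac{ds}{s}\,d\mu(y)\le\delta_n\rr^m\qquad\text{for all }B_\rr(x')\subset B_{2t}(x),
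\]
then $\mu(B_t(x))\le D_nt^m$.
\item[ii.] {\rm(\cite{AT})} Let $Y$ be a Borel set with $\Hm^m(Y)<\infty$, and let $\mu=\Hm^m\llcorner Y$. If $\int_0^1\beta_\mu^2(y,s)\,ds/s<\infty$ for $\mu$-a.e.\ $y$, then $Y$ is $m$-rectifiable.
\end{itemize}
\end{proposition}

The following lemma is proved by the usual exit time argument. What matters is the logarithmic dependence on $\tau$.

\begin{lemma}\label{geh}
Let $s>1$, $C_0\ge1$, $0<\tau\le1/2$ and $0\le f\in L^s(B_{2r})$. Assume that for every $B_{3\rr}(x)\Subset B_{2r}$
\begin{equation}\label{gehhyp}
\fint_{B_\rr(x)}f^s\le C_0\fint_{B_{2\rr}(x)}\Big(\fint_{B_{\tau\rr}(y)}f\Big)^sdy+\frac12\fint_{B_{3\rr}(x)}f^s .
\end{equation}
Then $\fint_{B_r}f^{(1+\vartheta)s}\le c\big(\fint_{B_{2r}}f^s\big)^{1+\vartheta}$, where $\vartheta=1/(c\log(1/\tau))$ and $c=c(n,s,C_0)$.
\end{lemma}

\begin{proof}
We may assume that $r=1$ and $\int_{B_2}f^s=1$, and we extend $f$ by zero. Set $G(\lambda,R):=\int_{B_R\cap\{f>\lambda\}}f^s$. For a.e.\ $x\in B_R\cap\{f>\lambda\}$ there is a largest radius $\rr=\rr_x$ with $\fint_{B_\rr(x)}f^s=\lambda^s$. The averages on larger concentric balls are smaller, and $\rr\le c_1\lambda^{-s/n}$ with $c_1=c_1(n)$. Suppose that $R+3c_1\lambda^{-s/n}\le R'\le2$. Then \eqref{gehhyp} gives
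\[
\lambda^s\le2C_0\fint_{B_{2\rr}(x)}\Big(\fint_{B_{\tau\rr}(y)}f\Big)^sdy .
\]
Let $b:=\frac14(2C_0)^{-1/s}$ and $L:=(3^n\tau^{-n}/b)^{1/(s-1)}$. The set $\{f\le b\lambda\}$ contributes at most $b\lambda$ to the inner average. The set $\{f>L\lambda\}$ contributes at most $(L\lambda)^{1-s}3^n\tau^{-n}\lambda^s=b\lambda$. By the inequalities of Minkowski and Jensen,
\[
\lambda^s\rr^n\le c\int_{B_{3\rr}(x)\cap\{b\lambda<f\le L\lambda\}}f^s .
\]
We apply Vitali's lemma to the balls $B_{3\rr_x}(x)$. Since $\int_{B_{15\rr_x}(x)}f^s\le c\lambda^s\rr_x^n$, we find
\[
G(L\lambda,R)\le G(\lambda,R)\le c\big(G(b\lambda,R')-G(L\lambda,R)\big).
\]
Hence $G(L\lambda,R)\le\theta\, G(b\lambda,R')$ with $\theta=\theta(n,s,C_0)<1$.

Take $\lambda_i:=(L/b)^i\lambda_0$, $R_0:=2$ and $R_{i+1}:=R_i-3c_1\lambda_i^{-s/n}$. As $L/b\ge4$, we can fix $\lambda_0=\lambda_0(n,s)$ so that all $R_i\ge1$. Then $G(\lambda_i,1)\le\theta^i$, and
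\[
\int_{B_1}f^{(1+\vartheta)s}\le\lambda_0^{\vartheta s}+\sum_{i\ge0}\lambda_{i+1}^{\vartheta s}\theta^i\le c
\]
provided that $(L/b)^{\vartheta s}\le\theta^{-1/2}$. Finally, $\log(L/b)\le c\log(1/\tau)$.
\end{proof}

\subsection{Extension results for general targets}\label{Sext}
We combine two classical devices. One is smoothing at a variable scale \cite{SU,BPV}. The other is homogeneous extension from a generic skeleton \cite{Wh,Lu,Be}; see \cite{MV} for its use with Whitney cubes.

Let $O\subset B$ be a ball or an open annulus, and let $d:=\dist(\cdot,\R^n\setminus O)$. We fix parameters
\[
j\in\{1,\dots,n-1\},\quad 0<\nu\le\tfrac12,\quad j+\nu\le s\le n+1,\quad K:=\frac n\nu,\quad 0<\kappa\le\tfrac1{16},\quad 0<\tau\le\frac\kappa K,
\]
and a map $w\in W^{1,s}(O,\R^N)$.

\medskip\noindent\emph{Smoothing.} For $y\in O$ set
\[
\eps(y):=\tau d(y)^K,\qquad w_\eps(y):=\fint_{B_{\eps(y)}(y)}w,\qquad h(y):=\fint_{B_{\eps(y)}(y)}|Dw| .
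\]
The function $\eps$ is $\kappa$-Lipschitz, $h$ is continuous, and $w_\eps$ is locally Lipschitz. By differentiation and by Poincar\'e's inequality,
\begin{equation}\label{moll}
|Dw_\eps|\le(1+\kappa)h,\qquad \fint_{B_{\eps(y)}(y)}|w-w_\eps(y)|\le c(n,N)\,\eps(y)h(y).
\end{equation}
For $|\xi|\le1$, the map $y\mapsto y+\eps(y)\xi$ is a bi-Lipschitz map of $O$ onto itself. Its Jacobian is at least $1-\kappa$, and it at most doubles $d$. So Jensen's inequality gives, for every non-increasing $\chi\ge0$,
\begin{equation}\label{jensen}
\int_O\chi(d)\,h^s\le\frac1{1-\kappa}\int_O\chi(d/2)\,|Dw|^s .
\end{equation}

\noindent\emph{Retraction.} Subdividing a dyadic Whitney decomposition, we obtain a locally finite triangulation $\mathcal T$ of $O$. Its closed $n$-simplices $\Delta$ fall into finitely many similarity classes and satisfy $d/c\le\diam\Delta\le d/16$ on $\Delta$. The classes and $c$ depend only on $n$. Let $\mathcal T^j$ be the $j$-skeleton. Pick $x_\Delta\in\Delta$ and put $d_\Delta:=d(x_\Delta)$ and $\Delta^*:=B_{d_\Delta/4}(x_\Delta)$. The ball $\Delta^*$ contains every simplex that meets $\Delta$, and the doubled balls $2\Delta^*$ have bounded overlap.

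Let $x_i$ be the vertices and $\lambda_i$ the barycentric coordinates, extended by zero. Let $\lambda^*(x)$ be the largest of the numbers $\lambda_i(x)$, and $\lambda_*(x)$ the $(j+2)$-th largest. Given a set $\mathcal V$ of vertices, define
\[
\psi:=\sum_{x_i\in\mathcal V}\lambda_i,\qquad T:=\frac{\sum_i(\lambda_i-\psi\lambda_*)_+\,x_i}{\sum_i(\lambda_i-\psi\lambda_*)_+}.
\]
The denominator is at least $\lambda^*-\lambda_*$. Thus $T$ is locally Lipschitz outside $X:=\{\lambda^*=\lambda_*\}$, which is a locally finite union of polyhedra of dimension at most $n-j-1\le n-2$. The map $T$ sends $\Delta\setminus X$ into $\Delta$. It is the identity on $\Delta$ if no vertex of $\Delta$ is in $\mathcal V$. It sends $\Delta\setminus X$ into $\mathcal T^j$ if all vertices of $\Delta$ are in $\mathcal V$.

We have $|DT|\le c/(\lambda^*-\lambda_*)$. The condition $\lambda^*-\lambda_*<\delta$ forces $j+1$ independent differences of barycentric coordinates to be smaller than $\delta$ in modulus. It therefore holds on a fraction at most $c\delta^{j+1}$ of $\Delta$. Hence
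\begin{equation}\label{DT}
\fint_\Delta|DT|^t\le\frac{c(n)}{j+1-t}\qquad\text{for }1\le t<j+1 .
\end{equation}

\noindent\emph{Translation.} For $a\in B_\kappa$ put
\[
\Phi_a(y):=y+d(y)a,\qquad z_a:=w_\eps\circ\Phi_a\circ T .
\]
The map $\Phi_a$ is a bi-Lipschitz map of $O$ onto itself, with Jacobian at least $1-\kappa$. If $y\in\Phi_a(\Delta)$, then $B_{\eps(y)}(y)\subset\Delta^*$.

\begin{lemma}\label{skel}
With constants depending only on $n,N,\nu,\kappa$, the following hold.
\begin{itemize}
\item[i.] $\displaystyle\fint_{B_\kappa}\ \sup_{\Phi_a(\mathcal T^j)}(\eps h)^s\,da\le c\,\tau^\nu\int_O|Dw|^s$.
\item[ii.] $|Dz_a|\le c\,(h\circ\Phi_a\circ T)\,|DT|$ a.e. Moreover, for $x\in\Delta\setminus X$ and every Borel function $f\ge0$,
\[
\fint_{B_\kappa}f(\Phi_a(T(x)))\,da\le c\fint_{\Delta^*}f .
\]
\item[iii.] $z_a\in w+W^{1,1}_0(O,\R^N)$ for a.e.\ $a\in B_\kappa$.
\end{itemize}
\end{lemma}

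\begin{proof}
\emph{i.} Let $F$ be a $j$-face of $\Delta$. On $\Delta^*$ the function $\eps$ is comparable to $\eps_\Delta:=\tau d_\Delta^K$. Let $U_a\subset\Delta^*$ be the union of the balls $B_{\eps(y)}(y)$ with $y\in\Phi_a(F)$. By H\"older's inequality,
\[
\sup_{\Phi_a(F)}(\eps h)^s\le c\,\eps_\Delta^{s-n}\int_{U_a}|Dw|^s .
\]
Cover $F$ by $c(d_\Delta/\eps_\Delta)^j$ balls of radius $\eps_\Delta$ with centres $y_i\in F$. If $x\in U_a$, then $|x-y_i-d(y_i)a|\le c\eps_\Delta$ for some $i$. For fixed $x$, the set of such $a$ has measure at most $c(\eps_\Delta/d_\Delta)^{n-j}$. Since $K(s-j)\ge n$, Fubini's theorem yields
\[
\fint_{B_\kappa}\sup_{\Phi_a(F)}(\eps h)^s\,da\le c\,\eps_\Delta^{s-j}d_\Delta^{\,j-n}\int_{\Delta^*}|Dw|^s\le c\,\tau^\nu\int_{\Delta^*}|Dw|^s .
\]
We now sum over all faces.

\emph{ii.} The first bound follows from \eqref{moll} and the continuity of $h$. For the second, note that $\Phi_a(T(x))$ is uniformly distributed on a ball of radius $\kappa\,d(T(x))$ contained in $\Delta^*$.

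\emph{iii.} By \emph{ii} and \eqref{DT}, the mean of $\int_O|Dz_a|$ over $a$ is at most $c\int_Oh<\infty$. As $\Hm^{n-1}(X)=0$, the map $z_a$ is weakly differentiable in $O$ for a.e.\ $a$. Next, let $\bar w:=(w)_{2\Delta^*}$. By \emph{ii} and Poincar\'e's inequality,
\[
\fint_{B_\kappa}\int_\Delta|z_a-w|\,dx\,da\le c\int_{\Delta^*}\big(|w_\eps-\bar w|+|w-\bar w|\big)\le c\,d_\Delta\int_{2\Delta^*}|Dw| .
\]
So $|z_a-w|/d\in L^1(O)$ for a.e.\ $a$. Cutting off near $\partial O$ shows that $z_a-w\in W^{1,1}_0(O,\R^N)$.
\end{proof}

We first use the construction for exponents lying between two consecutive integers.

\begin{lemma}\label{ext}
Let $\ell\in\{1,\dots,n-1\}$ and $\ell+\nu\le s\le t\le\ell+1-\nu$. There are $c_0,K_1,c\ge1$, depending on $n,\M,\nu$, with the following property. Let $w\in W^{1,s}(O,\M)$ and $A\ge2+\int_O|Dw|^s$, and define $h$ with $\tau=(c_0A)^{-1/\nu}$. Then some $\tilde w\in W^{1,1}_w(O,\M)$ satisfies
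\[
\int_O|D\tilde w|^t\le c\int_O(A/d)^{K_1(t-s)}h^s .
\]
\end{lemma}

\begin{proof}
Take $j=\ell$ and $\kappa=1/16$, and let $\mathcal V$ consist of all vertices. By \eqref{moll}, $\dist(w_\eps,\M)\le c\eps h$. If $c_0$ is large, Lemma \ref{skel}.\emph{i} shows that, for at least half of the $a\in B_\kappa$, the map $z_a$ takes values in a fixed tubular neighbourhood of $\M$. By Lemma \ref{skel}.\emph{ii} and \eqref{DT}, the mean of $\int_O|Dz_a|^t$ over $a$ is at most $c\int_Oh^t$. Hence, for a suitable $a$, the map $\tilde w:=\Pi\circ z_a$ has the trace of $w$ and $\int_O|D\tilde w|^t\le c\int_Oh^t$. It remains to observe that $h\le c\eps^{-n}A\le(A/d)^{K_1}$.
\end{proof}

\section{Partial regularity}
In this section we prove higher integrability outside $\Res$, deduce an $\eps$-regularity theorem, and prove Theorem \ref{T2}. We use the scaled energies
\[
E(x,r):=r^{p(x)-n}\int_{B_r(x)}|Du|^{p(y)}dy,\qquad e(x,r):=r^{p(x)-n+1}\int_{\partial B_r(x)}|Du|^{p(y)}d\Hm^{n-1}.
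\]
The function $E(x,\cdot)$ is locally absolutely continuous, and
\begin{equation}\label{ode}
r\,\partial_rE=e-(n-p(x))E .
\end{equation}
For a.e.\ small $r$, the trace $g$ of $u_{x,r}$ on $\Sp$ is a Sobolev map. Put $s:=\inf_{B_r(x)}p$. By \eqref{scale}, \eqref{elem} and minimality,
\begin{gather}
\int_\Sp|Dg|^{p_{x,r}}\le(1+cr^{\alpha/2})\,e,\qquad \int_\Sp|Dg|^s\le(1+cr^{\alpha/2})\,e+cr^\alpha,\label{bdry}\\
E\le(1+cr^{\alpha/2})\int_B|Dw|^{p_{x,r}}\qquad\text{for all }w\in W^{1,1}_g(B,\M).\label{min}
\end{gather}

\subsection{Higher integrability}
In the next two statements $\ell\in\{1,\dots,n-1\}$, and $\nu,K_1$ are as in Lemma \ref{ext}.

\begin{lemma}\label{high}
Let $r\le1/2$, $A\ge2$ and $Q\ge1$. Let $P\colon B_{2r}\to[\ell+\nu,\ell+1-\nu]$ be continuous and $v\in W^{1,P(\cdot)}(B_{2r},\M)$. Assume that for every ball $B'=B_\rr(x)\Subset B_{2r}$ and every $w\in W^{1,1}_v(B',\M)$
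\[
\int_{B'}|Dv|^P\le Q\int_{B'}|Dw|^P,\qquad \int_{B'}|Dv|^P\le A\rr^{n-P(x)},\qquad \log\frac A\rr\cdot\osc_{B'}P\le\frac1{4K_1}.
\]
Then, with $c=c(n,\M,\nu,Q)$ and $\vartheta=1/(c\log A)$,
\[
\fint_{B_r}(1+|Dv|)^{(1+\vartheta)P}\le c\Big(\fint_{B_{2r}}(1+|Dv|)^P\Big)^{1+\vartheta}.
\]
\end{lemma}

\begin{proof}
Fix $B_{3\rr}(x)\Subset B_{2r}$. Let $s$ and $t$ be the infimum and the supremum of $P$ on $B_{2\rr}(x)$, and put $w:=v_{x,2\rr}$. The assumptions give
\[
K_1(t-s)\le\tfrac12,\qquad (A/\rr)^{K_1(t-s)}\le c,\qquad 2+\int_B|Dw|^s\le cA .
\]
For $R\in(1/2,1)$ we apply Lemma \ref{ext} in $O=B_R$, with $cA$ in place of $A$. Note that $\tau$ is independent of $x,\rr,R$, and that $\log(1/\tau)\le c\log A$. Scaling back and comparing with $v$, we get
\[
\fint_{B_\rr(x)}|Dv|^P\le c+c\rr^{-s}\int_{B_R}d^{-1/2}h^s,\qquad d(y)=R-|y| .
\]
Let $0<\delta<1/4$. Where $d\ge\delta$ we have $\tau\delta^K\le\eps\le\tau$, so $h(y)\le c(\delta)\fint_{B_\tau(y)}|Dw|$. On the remaining set, \eqref{jensen} gives
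\[
\int_{B_R\cap\{d<\delta\}}d^{-1/2}h^s\le c\int_{\{R-2\delta<|y|<R\}}(R-|y|)^{-1/2}|Dw|^s\,dy .
\]
The mean of the right-hand side over $R\in(1/2,1)$ is at most $c\delta^{1/2}\int_B|Dw|^s$. Therefore
\[
\fint_{B_\rr(x)}|Dv|^P\le c+c(\delta)\fint_{B_{2\rr}(x)}\Big(\fint_{B_{2\tau\rr}(y)}|Dv|\Big)^sdy+c\delta^{1/2}\fint_{B_{2\rr}(x)}|Dv|^s ,
\]
with constants independent of $A$.

Put $s_0:=\ell+\nu$ and $f:=(1+|Dv|)^{P/s_0}\ge1$. Let $s'$ be the infimum of $P$ on $B_{3\rr}(x)$. The inner average above is at most $(A/\rr)^c$. By the third assumption, we may therefore lower its exponent from $s$ to $s'$ at the cost of a constant. By Jensen's inequality, $(\fint|Dv|)^{s'}\le(\fint f)^{s_0}$ on balls contained in $B_{3\rr}(x)$. For $\delta$ small, $f$ thus satisfies \eqref{gehhyp} with $s_0$ and $2\tau$ in place of $s$ and $\tau$. Lemma \ref{geh} concludes the proof.
\end{proof}

The following proposition is the key step. It raises the exponent of an arbitrary competitor at almost no cost, even when its energy is very large.

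\begin{proposition}\label{core}
There are $\sigma_0>0$ and $c$, depending on $n,\M,\nu$, with the following property. Let $\ell+\nu\le s\le t\le\ell+1-\nu$ and $0<\sigma\le\sigma_0$. Let $w\in W^{1,s}(B,\M)$ with $I:=\int_B(1-|y|)^{-\sigma}|Dw|^s\,dy<\infty$. If
\[
t-s\le\sigma^3\qquad\text{and}\qquad(t-s)\log(2+I)\le\sigma,
\]
then some $\tilde w\in W^{1,t}_w(B,\M)$ satisfies $\int_B|D\tilde w|^t\le I+c\sigma(1+I)$.
\end{proposition}

\begin{proof}
Put $d_0(y):=1-|y|$ and $\delta:=\exp(-\sigma^{-2})$. By the direct method, there is a minimizer $v$ of $\int_Bd_0^{-\sigma}|Dv|^s$ in $W^{1,s}_w(B,\M)$. We have $\int_B|Dv|^s\le\int_Bd_0^{-\sigma}|Dv|^s\le I$.

\medskip\noindent\emph{Step 1: the interior.} Let $\rr\le d_0(x)/2$. On $B_\rr(x)$ the weight varies by a factor at most $1+4\rr/d_0(x)\le3$. Put $G(\rr):=\int_{B_\rr(x)}|Dv|^s$. Comparison with the homogeneous extension of $v|_{\partial B_\rr(x)}$ gives, for a.e.\ $\rr$,
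\[
G(\rr)\le\Big(1+\frac{4\rr}{d_0(x)}\Big)\frac{\rr\,G'(\rr)}{n-s}.
\]
Integrating, we find $\rr^{s-n}G(\rr)\le c\,d_0(x)^{s-n}I$. So Lemma \ref{high} applies on every ball $B_{\delta/4}(x)$ with $x\in B_{1-\delta}$, with $P\equiv s$, $Q=3$ and $A=c\delta^{-n}(2+I)$. The average of $(1+|Dv|)^s$ on such a ball is at most $cA$, and $A^\vartheta\le c$. A covering of bounded overlap then yields
\[
\int_{B_{1-\delta}}|Dv|^{(1+\vartheta)s}\le c(1+I),\qquad \frac{t-s}{\vartheta}\le c(t-s)\big(\sigma^{-2}+\log(2+I)\big)\le c\sigma .
\]
For small $\sigma_0$ we have $t\le(1+\vartheta)s$. Convexity in the exponent gives $z^t\le z^s+\frac{t-s}{\vartheta s}z^{(1+\vartheta)s}$, whence
\begin{equation}\label{inner}
\int_{B_{1-\delta}}|Dv|^t\le I+c\sigma(1+I).
\end{equation}

\noindent\emph{Step 2: the boundary layer.} For $R\in(1-2\delta,1-\delta)$, apply Lemma \ref{ext} to $v$ in $O_R:=B\setminus\overline B_R$, with $A=2+I$. We may assume that $K_1(t-s)\le\sigma/2$, and we have $A^{K_1(t-s)}\le c$. By \eqref{jensen}, the resulting map $v_R$ satisfies
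\[
\int_{O_R}|Dv_R|^t\le c\int_{O_R}\big(d_0^{-\sigma/2}+(|y|-R)^{-\sigma/2}\big)|Dv|^s\,dy .
\]
The mean over $R$ of $(|y|-R)^{-\sigma/2}\mathbf 1_{\{R<|y|\}}$ is at most $c\delta^{-\sigma/2}$. This is at most $c\,d_0(y)^{-\sigma/2}$ when $d_0(y)<2\delta$. So for some $R$
\[
\int_{O_R}|Dv_R|^t\le c\int_{\{d_0<2\delta\}}d_0^{-\sigma/2}|Dv|^s\le c\,\delta^{\sigma/2}I\le c\sigma I .
\]
Let $\tilde w:=v$ in $B_R$ and $\tilde w:=v_R$ in $O_R$. The claim follows from \eqref{inner}.
\end{proof}

Set $\Psi(x,r):=\fint_{B_r(x)}(1+|Du|)$.

\begin{definition}
A point $x_0\in\Omega$ is \emph{tame} if there are $q>p(x_0)$, $R_0>0$ and $c$ such that
\begin{equation}\label{tame}
\Big(\fint_{B_r(x)}(1+|Du|)^q\Big)^{1/q}\le c\,\Psi(x,2r)\quad\text{and}\quad\Psi(x,2r)\le\frac cr\qquad\text{for all }B_{2r}(x)\subset B_{R_0}(x_0).
\end{equation}
\end{definition}

\begin{proposition}\label{Ptame}
Every point of $\Omega\setminus\Res$ and every point of $\Omega\setminus\Sigma(u)$ is tame.
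\end{proposition}

\begin{proof}
All balls below lie in a small neighbourhood of the given point $x_0$. Constants may depend on $u$ and $x_0$.

\medskip\noindent\emph{Step 1: a reduction.} It suffices to prove \eqref{RHv} and
\begin{equation}\label{morrey}
E(x,r)\le c .
\end{equation}
Indeed, choose $p(x_0)<q'<q<(1+\vartheta)p(x_0)$. Shrink the neighbourhood so that $p\le q'$ and $q\le(1+\vartheta)p$ on it. Let $s$ and $t$ be the infimum and the supremum of $p$ on $B_{2r}(x)$, and let $M:=\fint_{B_{2r}(x)}(1+|Du|)^{p}$. By \eqref{morrey}, $1\le M\le cr^{-p(x)}$. Hence $M^{1/s}\le cM^{1/t}\le c/r$. By \eqref{RHv} and H\"older's inequality,
\[
\Big(\fint_{B_r(x)}(1+|Du|)^q\Big)^{1/q}\le cM^{1/s}\le cM^{1/t}\le c\Big(\fint_{B_{2r}(x)}(1+|Du|)^{q'}\Big)^{1/q'}.
\]
In a reverse H\"older inequality valid on all balls, the exponent on the right can be lowered to one \cite[Remark 6.12]{Giu}. As $\Psi(x,2r)\le M^{1/s}$, we obtain \eqref{tame}.

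If $x_0\notin\Sigma(u)$, or if $\M$ is $([p(x_0)]-1)$-connected, then Lemma \ref{df} gives both \eqref{RHv} and \eqref{morrey}. This includes the case $p(x_0)>n$, by Morrey's embedding. Two cases remain.

\medskip\noindent\emph{Step 2: $p(x_0)<n$ is not an integer.} Let $\ell:=[p(x_0)]$, and choose $\nu$ so that $\ell+\nu\le p\le\ell+1-\nu$ near $x_0$. We claim that for a.e.\ small $r$
\begin{equation}\label{almost}
r\,\partial_rE\ge-cr^{\alpha/4}(1+E).
\end{equation}
By \eqref{ode} we may assume that $e\le(n-p(x))E$, so that $e\le cr^{-n}$. Let $s$ and $t$ be the infimum and the supremum of $p$ on $B_r(x)$. Put $\sigma:=r^{\alpha/4}$ and $w(y):=g(y/|y|)$, with $g$ as in \eqref{bdry}. Then
\[
I=\int_0^1(1-\rr)^{-\sigma}\rr^{n-1-s}\,d\rr\int_\Sp|Dg|^s\le\frac{1+c\sigma}{n-p(x)}\,e+c\sigma .
\]
Since $t-s\le cr^\alpha$ and $\log(2+I)\le c\log(1/r)$, Proposition \ref{core} applies for small $r$. We insert $\tilde w$ in \eqref{min} and use \eqref{elem} to get
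\[
(n-p(x))E\le(1+c\sigma)\,e+c\sigma .
\]
With \eqref{ode}, this proves \eqref{almost}. Thus $\log(1+E(x,r))+cr^{\alpha/4}$ is non-decreasing in $r$, which gives \eqref{morrey}. Now Lemma \ref{high} applies to $u$ on small balls, with $P=p$, $Q=\Lambda^2$ and a fixed $A$. It gives \eqref{RHv}.

\medskip\noindent\emph{Step 3: $p\equiv\ell\le n$ near $x_0$.} If $\ell=n$, then \eqref{morrey} is trivial. If $\ell<n$, we can insert $g(y/|y|)$ directly in \eqref{min}, and \eqref{almost} and \eqref{morrey} follow.

Let $v:=u_{x,r}$ and $\bar v:=(v)_{B_2}$. Let $b\in\M$ be a point nearest to $\bar v$, so that $|v-b|\le2|v-\bar v|$. For each $\lambda\in(0,1/2)$ we have
\[
\int_{B_1}|Dv|^\ell\le c\lambda\int_{B_2}|Dv|^\ell+c(\lambda)\int_{B_2}|v-\bar v|^\ell .
\]
If the last integral is small in terms of $\lambda$, this follows from minimality and Lemma \ref{luck}, used on a sphere of radius in $(1,2)$ selected by Fubini's theorem. Otherwise it follows from \eqref{morrey}. For small $\lambda$, the Sobolev--Poincar\'e inequality and Gehring's lemma in the form \cite[Chapter V, Proposition 1.1]{Gia} give \eqref{RHv}.
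\end{proof}

\subsection{Small energy implies regularity}
At a tame point, a standard freezing argument applies; compare \cite{CM,DF}.

\begin{proposition}\label{epsreg}
Let $x_0$ be tame. There are $\eps_0,R_1>0$ and $c$ with the following property. If $B_r(x)\subset B_{R_1}(x_0)$ and $r\Psi(x,r)\le\eps_0$, then $Du$ is H\"older continuous and $|Du|\le c/r$ in $B_{r/2}(x)$.

Moreover, $u\in C^{1,\beta_0}_{\rm loc}(\Omega\setminus\Sigma(u),\M)$ with $\beta_0=\beta_0(n,N,\gamma_1,\gamma_2,\alpha)>0$.
\end{proposition}

\begin{proof}
\emph{Step 1: comparison.} Choose $R_1\le R_0$ so that $p\le q':=(p(x_0)+q)/2$ on $B_{R_1}(x_0)$. Let $B_{2\rr}(y)\subset B_{R_1}(x_0)$, $t:=\sup_{B_\rr(y)}p$ and $\Psi:=\Psi(y,2\rr)$. Let $z$ minimize $\int|Dz|^t$ in $u+W^{1,t}_0(B_\rr(y),\R^N)$. By the maximum principle, $|u-z|\le c$. All averages in this step are over $B_\rr(y)$. By \eqref{tame} and Poincar\'e's inequality, $\fint|Dz|^t\le c\Psi^t$ and $\fint|u-z|\le c\rr\Psi$.

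We test \eqref{EL} and the equation for $z$ with $u-z$. We then freeze $kp$ and the exponent by \eqref{elem}. For a small $\eta\in(0,\alpha]$, H\"older's inequality and \eqref{tame} give
\begin{align*}
&\fint\big(|Du|^{t-2}Du-|Dz|^{t-2}Dz\big)\cdot(Du-Dz)\\
&\qquad\le c\rr^\alpha\fint(1+|Du|)^{t-1+\eta}|Du-Dz|+c\fint(1+|Du|)^t|u-z|\\
&\qquad\le c\big((\rr\Psi)^\alpha+(\rr\Psi)^{1-t/q}\big)\Psi^t .
\end{align*}
The first integrand is at least $c^{-1}(|Du|+|Dz|)^{t-2}|Du-Dz|^2$. Using H\"older's inequality and $\rr\Psi\le c$, we obtain
\begin{equation}\label{comp}
\fint|Du-Dz|\le c(\rr\Psi)^\chi\,\Psi,\qquad \chi:=\frac{\min\{\alpha,1-q'/q\}}{\max\{2,\gamma_2\}} .
\end{equation}

\noindent\emph{Step 2: iteration.} By \eqref{comp} and Proposition \ref{uhl}, for $0<\theta\le1$,
\begin{align}
\Psi(y,\theta\rr)&\le c\big(1+\theta^{-n}(\rr\Psi)^\chi\big)\Psi,\label{it1}\\
\fint_{B_{\theta\rr}(y)}|Du-(Du)_{B_{\theta\rr}(y)}|&\le c\big(\theta^{\mu_0}+\theta^{-n}(\rr\Psi)^\chi\big)\Psi .\label{it2}
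\end{align}
Fix $\beta\in(0,1)$ so that $\beta_1:=\beta\chi\mu_0/(n+\mu_0)-(1-\beta)>0$. In \eqref{it1} choose $\theta$ with $2c\le(\theta/2)^{\beta-1}$, and then $\eps_0$ with $\theta^{-n}(2^n\eps_0)^\chi\le1$. Let $y\in B_{r/2}(x)$. Starting from the radius $r/2$, induction gives
\[
\rr\,\Psi(y,\rr)\le c(\rr/r)^\beta\qquad\text{for }0<\rr\le r/2 .
\]
In \eqref{it2} we now take $\theta=(\rr/r)^{\beta\chi/(n+\mu_0)}$. The right-hand side is then at most $cr^{-1}(\rr/r)^{\beta_1}$. Campanato's criterion, applied to $Du_{x,r}$, proves the first assertion. The H\"older exponent depends only on $n,\chi,\mu_0$.

If $x_0\notin\Sigma(u)$, then $x_0$ is tame, and $r\Psi(x_0,r)\to0$ by \eqref{cacc}. So $u$ is Lipschitz near $x_0$. Then \eqref{tame} holds with $q=2\gamma_2$, for which $q'/q\le3/4$. Repeating the argument gives an exponent $\beta_0$ with the stated dependence.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
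On $\{p>n\}$ the map $u$ is continuous by Morrey's embedding. So let $\ell\in\{n-1,n\}$ with $\ell\ge2$. We construct a competitor that does strictly better than the homogeneous extension. The point is that a boundary datum of small energy can concentrate only where the exponent is quantitatively below $n-1$.

\begin{lemma}\label{small}
There are $\beta,e_0,\omega_0\in(0,1/2)$, depending on $n,\M,\alpha$, with the following property. Let $P\in C^{0,\alpha}(\overline B)$ have H\"older seminorm at most one and satisfy $|P-\ell|\le\omega_0$. Put $s:=\min P$. If $g\in W^{1,s}(\Sp,\M)$ and $\int_\Sp|Dg|^P\le e_0$, then some $\tilde w\in W^{1,1}_g(B,\M)$ satisfies
\[
\int_B|D\tilde w|^P\le\frac{J}{n-\ell+\beta/2},\qquad J:=\int_\Sp|Dg|^s .
\]
\end{lemma}

\begin{proof}
The small parameters are chosen in this order: $\beta$, $\kappa$, $\iota$, $\sigma$, and finally $e_0$ and $\omega_0$. By \eqref{elem}, $J\le e_0+c\omega_0$ is then as small as we wish.

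\medskip\noindent\emph{Step 1: an unconstrained extension.} Let $\bar g:=(g)_\Sp$ and $w(y):=\bar g+|y|^\beta(g(y/|y|)-\bar g)$. Since $s\ge3/2$, we have $(a^2+\beta^2b^2)^{s/2}\le a^s+c\beta^{3/2}(a^s+b^s)$ for $a,b\ge0$. By Poincar\'e's inequality on $\Sp$,
\begin{equation}\label{gain}
\int_B|Dw|^s=\frac{\int_\Sp\big(|Dg|^2+\beta^2|g-\bar g|^2\big)^{s/2}}{n-s+\beta s}\le\frac{(1+c\beta^{3/2})J}{n-s+\beta s}\le\frac{J}{n-\ell+\beta},
\end{equation}
provided that $\beta$ is small and $\omega_0\le\beta/4$.

We apply the construction of Section \ref{Sext} to $w$, with $O=B$, $j=\ell-1$, $\nu=1/2$ and $\tau=\kappa/K$. Call $y\in B$ \emph{bad} if $\eps(y)h(y)>\iota$. On $\{d\ge\sigma/2\}$ we have $h+|w_\eps-\bar g|\le c(\sigma)J^{1/s}$, and also $\dist(\bar g,\M)\le cJ^{1/s}$. So this set contains no bad point, and $w_\eps$ is close to $\M$ on it. On $\{d<\sigma\}$ we have $\dist(w,\M)\le c\sigma$. By \eqref{moll}, we can therefore arrange that
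\begin{equation}\label{good}
\text{if $y$ is not bad, then $D\Pi(w_\eps(y))$ exists and has operator norm at most $1+\kappa$.}
\end{equation}

\noindent\emph{Step 2: the exponent near a bad point.} Let $y$ be bad, $\delta:=d(y)<\sigma/2$ and $\eps:=\eps(y)$. Let $s_y$ be the infimum of $P$ on $\overline B\cap B_{2\delta}(y)$. The ball $B_\eps(y)$ projects radially into the cap $C:=\Sp\cap B_{4\eps}(y/|y|)\subset B_{2\delta}(y)$. Hence
\[
\iota<\eps h(y)\le c\eps+c\eps\fint_C|Dg|\le c\eps+c\big(\eps^{s_y+1-n}e_0\big)^{1/s_y}.
\]
For small $\sigma$ and $e_0$ this forces $\eps^{s_y+1-n}\ge3$, so that $s_y\le n-1-1/\log(1/\eps)$. For small $\sigma$ we also have $\log(1/\eps)\le2K\log(1/\delta)$ and $(4\delta)^\alpha\le1/(4K\log(1/\delta))$. Consequently
\begin{equation}\label{gap}
P\le n-1-\frac1{4K\log(1/\delta)}\qquad\text{on }B\cap B_{2\delta}(y).
\end{equation}
In particular, there are no bad points if $\ell=n$.

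\medskip\noindent\emph{Step 3: the competitor.} Call $\Delta$ bad if $\Delta^*$ contains a bad point. Let $\mathcal V$ be the set of vertices of the bad simplices. A simplex with a vertex in $\mathcal V$ lies in $B_{d(y)}(y)$ for some bad point $y$, and its diameter is comparable to $d(y)$. Thus $T$ is the identity on $\{d\ge\sigma\}$. By \eqref{DT} and \eqref{gap},
\begin{equation}\label{DTlog}
\fint_\Delta|DT|^{P}\le c\log(2/d_\Delta)\qquad\text{for all }\Delta .
\end{equation}

Since $J$ is small, Lemma \ref{skel}.\emph{i} shows that $\Phi_a(\mathcal T^j)$ contains no bad point for at least half of the $a\in B_\kappa$. For such $a$, the map $\Phi_a\circ T$ avoids all bad points. Indeed, it sends a bad simplex into $\Phi_a(\mathcal T^j)$, and any other simplex $\Delta$ into $\Delta^*$. By \eqref{good}, the map $\tilde w:=\Pi\circ z_a$ is well defined.

As $h\le c\,d^{-Kn}$, we have $h(y)^{P(x)}\le(c\,d(y)^{-Kn})^{2\omega_0}h(y)^s$ for all $x,y\in B$. For small $\omega_0$, the factor in front is at most $1+\kappa$ if $d(y)\ge\sigma/2$, and at most $c\,d(y)^{-1/4}$ in general. By \eqref{moll}, \eqref{jensen} and \eqref{good},
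\[
\int_{\{d\ge\sigma\}}|D\tilde w|^P\le(1+c(n)\kappa)\int_B|Dw|^s .
\]
By Lemma \ref{skel}.\emph{ii}, \eqref{DTlog}, \eqref{jensen} and the definition of $w$,
\[
\fint_{B_\kappa}\int_{\{d<\sigma\}}|Dz_a|^P\,dx\,da\le c\int_{\{d<2\sigma\}}d^{-1/2}h^s\le c\int_{\{d<4\sigma\}}d^{-1/2}|Dw|^s\le c\sigma^{1/2}J ,
\]
where $c$ is independent of $\sigma$. So, for a suitable $a$, the map $\tilde w$ has trace $g$, and \eqref{gain} gives
\[
\int_B|D\tilde w|^P\le\Big(\frac{1+c(n)\kappa}{n-\ell+\beta}+c\sigma^{1/2}\Big)J .
\]
This proves the lemma when $\kappa$, and then $\sigma$, are small.
\end{proof}

Now let $p(x_0)=\ell$, let $x$ be close to $x_0$, and let $r$ be small. If $e(x,r)\le e_0/2$, then Lemma \ref{small}, \eqref{bdry} and \eqref{min} give
\[
(n-p(x)+\beta/4)\,E\le e+cr^\alpha .
\]
The same inequality is trivial if $e>e_0/2$ and $E\le e_0/4$. Put $\beta':=\min\{\beta/4,\alpha/2\}$. By \eqref{ode},
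\[
r\,\partial_rE\ge\beta'E-cr^\alpha\qquad\text{for a.e.\ small $r$ such that }E(x,r)\le e_0/4 .
\]

Suppose that $\liminf_{r\to0}E(x_0,r)=0$. Choose a small $r_0$ with $E(x_0,r_0)<e_0/8$. This inequality persists for all centres $x$ near $x_0$. We integrate the differential inequality downwards from $r_0$. By continuity in $r$,
\[
E(x,r)\le(r/r_0)^{\beta'}\big(e_0/8+cr_0^\alpha\big)<e_0/4\qquad\text{for all }r\le r_0 .
\]
Hence $\fint_{B_r(x)}|Du|\le1+cr^{-1+\beta'/\gamma_2}$. By Morrey's growth theorem, $x_0\notin\Sigma(u)$.

If $\ell=n$, then $E(x_0,r)\to0$ at every point of $\{p=\ell\}$. If $\ell=n-1$, this holds $\Hm^1$-a.e.\ on $\{p=\ell\}$, by \cite[Proposition 2.7]{Giu} applied to $|Du|^{p}\in L^1$. This proves Theorem \ref{T2}.\qed

\section{Dimension reduction and rectifiability}
Fix $x_0\in\Omega\setminus\Res$. By Proposition \ref{Ptame}, \eqref{tame} holds for some $q>p_0:=p(x_0)$. If $p_0\ge n$, then $u$ is continuous near $x_0$, and Theorem \ref{T1} follows from Proposition \ref{epsreg}. So we assume that $p_0<n$, and we set
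\[
\ell:=[p_0],\qquad m:=n-\ell-1\ge0,\qquad S_\rho:=\big\{x:\ \|Du\|_{L^\infty(B_\rho(x))}>1/\rho\big\}.
\]
In this section all centres are close to $x_0$ and all radii are small. Constants may depend on those in \eqref{tame}. The set $S_\rho$ contains the set estimated in Theorem \ref{T1}.\emph{iii}.

\subsection{Compactness and monotonicity}

\begin{lemma}[Compactness]\label{compact}
Let $x_i\to x_0$ and $r_i\to0$. A subsequence of $v_i:=u_{x_i,r_i}$ converges to some $v\in W^{1,q}_{\rm loc}(\R^n,\M)$, strongly in $W^{1,t}_{\rm loc}$ for all $t<q$.

Suppose also that $x_i\in S_{\rho_i}$ with $\rho_i/r_i\to0$. Then there are no smooth coordinates near the origin in which $v$ depends on only $\ell$ variables.
\end{lemma}

\begin{proof}
By \eqref{tame}, the sequence is bounded in $W^{1,q}_{\rm loc}$. A subsequence converges to some $v$, weakly in that space and strongly in every $L^t_{\rm loc}$ with $t<\infty$. Test the rescaled form of \eqref{EL} with $\zeta(v_i-v)$, where $\zeta\ge0$ is a cutoff. Since $q>p_0$, the right-hand side and the term containing $D\zeta$ tend to zero. By \eqref{scale} and \eqref{elem}, so does the error made in freezing the coefficient and the exponent. Hence
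\[
\int\zeta\big(|Dv_i|^{p_0-2}Dv_i-|Dv|^{p_0-2}Dv\big)\cdot(Dv_i-Dv)\to0 .
\]
So $Dv_i\to Dv$ locally in measure, and therefore in $L^t_{\rm loc}$ for $t<q$.

Now let $x_i\in S_{\rho_i}$, and fix $\tau>0$. For large $i$ we have $\tau r_i\Psi(x_i,\tau r_i)>\eps_0$. Otherwise Proposition \ref{epsreg} would give $|Du|\le c/(\tau r_i)<1/\rho_i$ on $B_{\rho_i}(x_i)$. In the limit, $\tau\fint_{B_\tau}|Dv|\ge\eps_0$. If $v$ depended on only $\ell$ variables near the origin, then $\int_{B_\tau}|Dv|^q\le c\tau^{n-\ell}$ for small $\tau$. This would give $\tau\fint_{B_\tau}|Dv|\le c\tau^{1-\ell/q}\to0$, a contradiction.
\end{proof}

Let $\phi(t):=(1-t)_+^3$. For a constant $C_*>0$ define
\begin{gather*}
\Theta(x,r):=r^{p(x)-n}\int\phi\Big(\frac{|y-x|^2}{r^2}\Big)|Du(y)|^{p(x)}\,dy+C_*r^{\alpha/4},\\
W(x,r):=\Theta(x,16r)-\Theta(x,8r).
\end{gather*}
Note that the exponent is frozen at the centre. By \eqref{tame}, $\Theta$ is continuous, positive and bounded. Expressions of the form $|Dv|^{t-2}|Dv\,\xi|^2$ are understood to vanish where $Dv=0$.

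\begin{lemma}[Monotonicity]\label{mono}
If $C_*$ is large, then $\Theta(x,\cdot)$ is increasing. Moreover, if $z\in B_r(x)$, $\hat z:=(z-x)/r$ and $v:=u_{x,r}$, then
\begin{equation}\label{pinch}
\int_{B_3}|Dv|^{p(x)-2}\,|Dv(y)(y-\hat z)|^2\,dy\le c\,W(z,r).
\end{equation}
\end{lemma}

\begin{proof}
Put $s:=p(x)$ and $Y(y):=\phi(|y|^2)y$. For small $|t|$ let $v_t:=v\circ(\mathrm{id}+tY)^{-1}$ and
\[
G(t):=\int_B|Dv_t|^s=\int_B\big|Dv\,(\mathrm{Id}+tDY)^{-1}\big|^s\det(\mathrm{Id}+tDY)\,dy .
\]
The maps $v_t$ equal $v$ outside $B$, and they are bounded in $W^{1,q}(B)$ by \eqref{tame}. Minimality, \eqref{scale} and \eqref{elem} give $G(0)\le G(t)+cr^{\alpha/2}$. Also $|G''|\le c$. Taking $t=\pm r^{\alpha/4}$, we find $|G'(0)|\le cr^{\alpha/4}$. With $\phi$ and $\phi'$ evaluated at $|y|^2$, we compute
\begin{align*}
G'(0)&=\int_B\big((n-s)\phi+2|y|^2\phi'\big)|Dv|^s-2s\int_B\phi'\,|Dv|^{s-2}|Dv\,y|^2,\\
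r\,\partial_r\Theta(x,r)&=-\int_B\big((n-s)\phi+2|y|^2\phi'\big)|Dv|^s+\frac\alpha4C_*r^{\alpha/4}.
\end{align*}
So, for large $C_*$,
\[
r\,\partial_r\Theta(x,r)\ge\int_{B_{1/2}}|Du_{x,r}|^{p(x)-2}|Du_{x,r}\,y|^2\,dy+r^{\alpha/4}.
\]
We use this at the centre $z$ and integrate over the radii in $[8r,16r]$. This gives
\[
\int_{B_4(\hat z)}|Dv|^{p(z)-2}|Dv(y)(y-\hat z)|^2\,dy+r^{\alpha/4}\le c\,W(z,r).
\]
By \eqref{elem} and \eqref{tame}, replacing $p(z)$ by $p(x)$ changes the integral by at most $cr^\alpha$. This proves \eqref{pinch}.
\end{proof}

The next two lemmas are versions of the $L^2$-approximation and cone splitting arguments of \cite{NV}.

\begin{lemma}\label{best}
There are $\eta_1>0$ and $c$ with the following property. Let $x\in S_\rho\cap B_{\eta_1}(x_0)$ and $\rho/\eta_1\le r\le\eta_1$. Then every finite measure $\mu$ satisfies
\[
\beta_\mu^2(x,r)\le c\,r^{-m}\int_{B_r(x)}W(z,r)\,d\mu(z).
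\]
\end{lemma}

\begin{proof}
Let $v:=u_{x,r}$. If $\eta_1$ is small, then for all orthonormal vectors $\xi_1,\dots,\xi_{m+1}$
\begin{equation}\label{nondeg}
\sum_{i=1}^{m+1}\int_B|Dv|^{p(x)-2}|Dv\,\xi_i|^2\ge\eta_1 .
\end{equation}
Otherwise we could let $\eta_1\to0$ and obtain a limit map that is invariant in $m+1$ directions on $B$. It would depend on $n-m-1=\ell$ variables, contrary to Lemma \ref{compact}.

We may assume that $\mu(B_r(x))>0$. Let $\hat\mu$ be the image of $\mu\llcorner B_r(x)$ under $z\mapsto\hat z$, normalized to have mass one. Let $\bar z$ be its barycentre. Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of its covariance matrix, with orthonormal eigenvectors $\xi_i$. For every $y$,
\[
\lambda_i\xi_i=\int\big((\hat z-\bar z)\cdot\xi_i\big)(\hat z-y)\,d\hat\mu(\hat z).
\]
Applying $Dv(y)$ and the Cauchy--Schwarz inequality, we get $\lambda_i|Dv(y)\xi_i|^2\le\int|Dv(y)(y-\hat z)|^2d\hat\mu$. We multiply by $|Dv|^{p(x)-2}$, integrate over $B$, and sum over $i\le m+1$. By \eqref{nondeg} and \eqref{pinch},
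\[
\mu(B_r(x))\,\lambda_{m+1}\le c\int_{B_r(x)}W(z,r)\,d\mu(z).
\]
Finally, $\beta_\mu^2(x,r)=r^{-m}\mu(B_r(x))(\lambda_{m+1}+\dots+\lambda_n)$.
\end{proof}

\begin{lemma}\label{split}
For all $\delta,\theta\in(0,1)$ there is $\eta>0$ with the following property. Let $x\in S_\rho\cap B_\eta(x_0)$ and $\rho/\eta\le r\le\eta$. Then the set
\[
\big\{z\in B_r(x):\ W(z,r)\le\eta,\quad\Theta(z,r)\ge\Theta(x,r)+\delta/2\big\}
\]
lies in the $\theta r$-neighbourhood of an affine $(m-1)$-plane. If $m=0$, it is empty.
\end{lemma}

\begin{proof}
Suppose that this fails along a sequence $\eta\to0$. Then each of the sets contains points $z_0,\dots,z_m$ such that, for $i\ge1$, the point $z_i$ is at distance at least $\theta r$ from the affine span of the preceding ones. By Lemma \ref{compact}, we may assume that $u_{x,r}\to v$ and $(z_i-x)/r\to\hat z_i\in\overline B$. The points $\hat z_i$ span an affine $m$-plane $L$.

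By \eqref{pinch}, $Dv(y)(y-\hat z_i)=0$ a.e.\ in $B_3$ for each $i$. So, in $B_3$, the map $v$ is invariant in the directions of $L$ and constant along the rays from $\hat z_0$. If $0\notin L$, take cylindrical coordinates with axis $L$. Near the origin $v$ then depends only on the angular variable in $\Sp^\ell$, contrary to Lemma \ref{compact}. Hence $0\in L$, and by invariance
\[
\int\phi(|y-\hat z_0|^2)|Dv|^{p_0}dy=\int\phi(|y|^2)|Dv|^{p_0}dy .
\]
By strong convergence, the two sides are the limits of $\Theta(z_0,r)$ and $\Theta(x,r)$. These differ by at least $\delta/2$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
The $C^{1,\beta_0}$-regularity was proved in Proposition \ref{epsreg}. For the other assertions we follow the covering strategy of Naber and Valtorta \cite{NV}, arranged as a recursion on the energy level.

\medskip\noindent\emph{Step 1: a packing estimate.} We claim that there are $\delta\in(0,1)$ and $c_2$ with the following property. Let $r\le\eta_1$. Let $B_{r_i/5}(y_i)$ be finitely many disjoint balls, whose centres lie in $S_\rho\cap B_{\eta_1}(x_0)$ and have mutual distances less than $r$. Assume that
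\[
5\rho/\eta_1\le r_i\le r\qquad\text{and}\qquad\Theta(y_i,16r)-\Theta(y_i,r_i)\le\delta .
\]
Then
\begin{equation}\label{pack}
\sum_ir_i^m\le c_2r^m .
\end{equation}

Let first $m=0$. Suppose that two centres $y,y'$ are at distance $s\le r/2$. Lemma \ref{best}, applied to the sum of the two Dirac masses, gives $1/8\le\beta_\mu^2(y,2s)\le c\delta$. This is false for small $\delta$. So the number of centres is at most $c(n)$.

Now let $m\ge1$. Put $t_i:=r_i/5$ and $\mu_t:=\sum_{t_i\le t}t_i^m\delta_{y_i}$. We prove that
\begin{equation}\label{ind}
\mu_t(B_t(x))\le D_nt^m\qquad\text{for all }x\in\R^n\text{ and }t\le r/2 .
\end{equation}
This is trivial for $t<\min t_i$. Fix $t\le r/2$ and assume that it holds for all radii up to $t/2$. A ball of radius $2s$ contains at most $c(n)$ centres with $s/4<t_i\le s$. Covering it by balls of radius $s/4$, we get
\begin{equation}\label{crude}
\mu_s(B_{2s}(x'))\le c(n)s^m\qquad\text{for all }x'\in\R^n\text{ and }s\le2t .
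\end{equation}
Let $\mu:=\mu_t\llcorner B_t(x)$. By disjointness, $\beta_\mu(y_i,s)=0$ if $s\le t_i$, while $\mu\le\mu_s$ on $B_s(y_i)$ if $s>t_i$. By monotonicity,
\[
\int_{t_i}^rW(y_i,s)\,\frac{ds}s\le\log2\,\big(\Theta(y_i,16r)-\Theta(y_i,8t_i)\big)\le\delta .
\]
For $B_\rr(x')\subset B_{2t}(x)$, Lemma \ref{best}, Fubini's theorem and \eqref{crude} now give
\begin{align*}
\int_{B_\rr(x')}\int_0^\rr\beta_\mu^2(y,s)\,\frac{ds}s\,d\mu(y)
&\le c\int_0^\rr\int_{B_{2\rr}(x')}W(z,s)\,\frac{\mu_s(B_s(z))}{s^m}\,d\mu_s(z)\,\frac{ds}s\\
&\le c\,\delta\,\mu_\rr(B_{2\rr}(x'))\le c\,\delta\rr^m .
\end{align*}
If $c\delta\le\delta_n$, Proposition \ref{reif}.\emph{i} proves \eqref{ind} at the radius $t$. The case $t=r/2$ gives \eqref{pack}.

\medskip\noindent\emph{Step 2: a stopping time covering.} Let $\theta\in(0,1)$ be a number to be fixed in terms of $n$ and $c_2$. Let $\eta\le\min\{\eta_1/5,\delta/2\}$ be given by Lemma \ref{split}. Fix $\rho<\eta^2$ and put $\rho':=\rho/\eta$. Let $\mathcal N(Y)$ be the least number of balls of radius $\rho'$ needed to cover a set $Y$.

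For $H\in\R$, call a pair $(Y,r)$ \emph{$H$-admissible} if $\rho'\le r\le\eta$, the set $Y\subset S_\rho\cap B_\eta(x_0)$ lies in an open ball of radius $r/2$, and $\Theta(\cdot,16r)\le H$ on $Y$. Define
\[
\mathcal P(H):=\sup\big\{(\rho'/r)^m\mathcal N(Y):\ (Y,r)\text{ is $H$-admissible}\big\}.
\]
This number is finite, and it vanishes for $H\le0$. We shall bound it independently of $\rho$.

Let $(Y,r)$ be $H$-admissible. We claim that $Y$ is covered by balls $B_{r_i}(y_i)$, with $y_i\in Y$ and $\rho'\le r_i\le r$, that satisfy \eqref{pack} and
\begin{equation}\label{stop}
r_i=\rho'\qquad\text{or}\qquad\Theta(y_i,r_i)\le H-\delta .
\end{equation}
If $\Theta(y,r)\le H-\delta$ for some $y\in Y$, the single ball $B_r(y)$ suffices. Otherwise, for each $y\in Y$ let $r_y$ be the least $t\in[\rho',r]$ with $\Theta(y,t)\ge H-\delta$. By Vitali's lemma, there are finitely many balls $B_{r_y}(y)$ that cover $Y$ and whose fifths are disjoint. They satisfy \eqref{stop} by continuity, and \eqref{pack} by Step 1.

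\medskip\noindent\emph{Step 3: the recursion.} Consider one of these balls with $r_i>\rho'$. We split $Y\cap B_{r_i}(y_i)$ into the set $Y_i'$ where $\Theta(\cdot,r_i)>H-\eta$ and its complement $Y_i''$.

For $z\in Y_i'$ we have $W(z,r_i)\le\eta$, and $\Theta(z,r_i)\ge\Theta(y_i,r_i)+\delta/2$ by \eqref{stop}. By Lemma \ref{split}, the set $Y_i'$ is covered by at most $c(n)\theta^{1-m}$ balls of radius $\theta r_i/2$. Each piece is $H$-admissible with radius $\theta r_i$, or else lies in one ball of radius $\rho'$.

The set $Y_i''$ is covered by $c(n)$ balls of radius $r_i/32$. Each piece is $(H-\eta)$-admissible with radius $r_i/16$, or else lies in one ball of radius $\rho'$. Therefore
\[
\mathcal N\big(Y\cap B_{r_i}(y_i)\big)\le c(n)\big(\theta\,\mathcal P(H)+\mathcal P(H-\eta)+\theta^{-n}\big)(r_i/\rho')^m .
\]
This also holds when $r_i=\rho'$. Summing with the help of \eqref{pack}, we get
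\[
\mathcal P(H)\le c(n)c_2\big(\theta\,\mathcal P(H)+\mathcal P(H-\eta)+\theta^{-n}\big).
\]
We fix $\theta$ so that $c(n)c_2\theta\le1/2$. Then $\mathcal P(H)\le c(1+\mathcal P(H-\eta))$. Since $\Theta$ is bounded, finitely many iterations show that
\begin{equation}\label{cover}
\mathcal N\big(S_\rho\cap B_\eta(x_0)\cap B_{r/2}(x)\big)\le c\,(r/\rho')^m\qquad\text{for }x\in\R^n,\ \rho'\le r\le\eta,
\end{equation}
with $c$ independent of $\rho$.

\medskip\noindent\emph{Step 4: conclusion.} Let $R:=\eta/2$. By \eqref{cover}, $|S_\rho\cap B_R(x_0)|\le c\rho^{n-m}=c\rho^{\ell+1}$. This is \emph{iii} for $\rho<\eta^2$, and \emph{iii} is trivial for larger $\rho$.

Let $\mu:=\Hm^m\llcorner(\Sigma(u)\cap B_R(x_0))$. Every singular point lies in all the sets $S_\rho$. Letting $\rho\to0$ in \eqref{cover}, we get $\mu(B_r(x))\le cr^m$ for all $x$ and all $r\le R$. This proves \emph{i} and the measure bound in \emph{ii}. By Lemma \ref{best}, Fubini's theorem and the boundedness of $\Theta$,
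\[
\int\int_0^R\beta_\mu^2(y,r)\,\frac{dr}r\,d\mu(y)\le c\int\int_0^RW(z,r)\,\frac{dr}r\,d\mu(z)<\infty .
\]
Rectifiability follows from Proposition \ref{reif}.\emph{ii}.\qed

\section{Failure of partial regularity}

\subsection{Proof of Theorem \ref{T3}}
We write $x=(x',x_n)$ and $x'=(y,z)\in\R^{n-\ell}\times\R^{\ell-1}$. Primed balls lie in $\R^{n-1}$.

\medskip\noindent\emph{Step 1: one defect.} Choose a Lipschitz map $f\colon\Sp^{\ell-1}\to\M$ that is not null-homotopic and equals a constant $b$ near $(1,0,\dots,0)$. Define
\[
Z(x'):=(|x'|^2-1,\,z)\in\R^\ell,\qquad G:=f(Z/|Z|).
\]
The map $Z$ vanishes exactly on the sphere $\Gamma:=\{|y|=1,\ z=0\}$, which has codimension $\ell$ in $\R^{n-1}$. Its differential has full rank there. Moreover, $Z/|Z|\to(1,0,\dots,0)$ at infinity. So there is $L\ge4$ such that
\[
G=b\ \text{ outside }B'_{L/2},\qquad |DG|\le c/\dist(\cdot,\Gamma).
\]
For $\xi\in\Sp^{n-\ell-1}$ and $t\in(1/4,1/2)$, consider the linking sphere
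\[
\gamma_{\xi,t}(\omega):=\big((1+t\omega_1)\xi,\ t\omega'\big),\qquad\omega=(\omega_1,\omega')\in\Sp^{\ell-1}.
\]
It lies at distance $t$ from $\Gamma$, and $Z(\gamma_{\xi,t}(\omega))=(2t\omega_1+t^2,\,t\omega')$. The linear homotopy from this map to the identity never vanishes. Hence $G\circ\gamma_{\xi,t}$ is homotopic to $f$.

\medskip\noindent\emph{Step 2: the exponent and the boundary datum.} We choose balls $B_i':=B'_{L\rr_i}(a_i)\Subset(0,1)^{n-1}$, $i\ge1$, with disjoint closures and dense union, such that
\[
\rr_i\le\eta\,2^{-i^2}\qquad\text{and}\qquad|B_i'|\le\eta\,2^{-i}.
\]
To do so, fix a dense sequence in $(0,1)^{n-1}$. At each stage let $a_i$ be its first point outside the closed balls already chosen, and take $\rr_i$ small.

Let $\zeta\colon\R^{n-1}\to[0,1]$ be smooth, equal to one near $\Gamma$, and supported in $\{\dist(\cdot,\Gamma)<1/4\}$. Set
\[
\eta_i:=2^i\rr_i^{\,n-\ell-1},\qquad p(x):=\ell-\sum_i\eta_i\,\zeta\Big(\frac{x'-a_i}{\rr_i}\Big).
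\]
Since $n-\ell-1\ge1$, we have $\eta_i\le\eta$. Also $\sum_i\eta_i\rr_i^{-\varsigma}<\infty$ for every $\varsigma<n-\ell-1$. So $p$ has the required range and regularity.

Let $g(x):=G((x'-a_i)/\rr_i)$ if $x'\in B_i'$, and $g:=b$ elsewhere. Near $a_i+\rr_i\Gamma$ we have $p=\ell-\eta_i$. Hence
\[
\int_{B_i'}|Dg|^{p}\,dx'\le c\rr_i^{\,n-1-\ell}\Big(1+\int_0^1t^{\eta_i-1}\,dt\Big)\le\frac{c\rr_i^{\,n-1-\ell}}{\eta_i}=c\,2^{-i}.
\]
As $\ell\ge2$, each piece of $g$ is a Sobolev map, and the pieces of $g-b$ have disjoint supports. Therefore $g\in W^{1,p(\cdot)}(\Omega,\M)$. By the direct method, there is a minimizer $u$ of $\int_\Omega|Dw|^{p}$ among the $\M$-valued maps with the trace of $g$. It is a local minimizer. We extend $u$ by $g$ to $-1<x_n\le0$.

\medskip\noindent\emph{Step 3: no tube can be cut.} Fix $i$. The map
\[
(\xi,t,\omega,x_n)\mapsto\big(a_i+\rr_i\gamma_{\xi,t}(\omega),\ x_n\big)
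\]
is a diffeomorphism onto an open set on which $p=\ell$. By Fubini's theorem, for a.e.\ $(\xi,t)$ the restriction of $u$ to the corresponding cylinder $\Sp^{\ell-1}\times(-1,1)$ belongs to $W^{1,\ell}$.

The cylinder has dimension $\ell$. So this restriction is, locally in $x_n$, a $W^{1,\ell}$-limit of $C^1$ maps into $\M$ \cite[Section 4]{SU2}. Along a subsequence, the convergence holds in $W^{1,\ell}(\Sp^{\ell-1})$ on a.e.\ slice, and hence uniformly on a.e.\ slice. It follows that almost all slices of $u$ are continuous and homotopic to one another. For $x_n<0$ they equal $G\circ\gamma_{\xi,t}$. Thus almost no slice is null-homotopic.

There is $\delta_\M>0$ such that every continuous map $\Sp^{\ell-1}\to\M$ whose image has diameter less than $\delta_\M$ is null-homotopic. We conclude that
\begin{equation}\label{osc}
\operatorname*{ess\,osc}_{B_i'\times J}u\ge\delta_\M\qquad\text{for every $i$ and every open interval }J\subset(0,1).
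\end{equation}
Let $F:=(0,1)^{n-1}\setminus\bigcup_i\overline{B_i'}$, so that $|F|\ge1-\eta$. The union of the balls is dense and their radii tend to zero. Hence every neighbourhood of a point of $F$ contains one of the $B_i'$. By \eqref{osc}, $F\times(0,1)\subset\Sigma(u)$.\qed

\begin{remark}
The dimension one in Theorem \ref{T2} cannot be replaced by a smaller number independent of $\alpha$. In particular, Theorem \ref{T1} can fail on $\Res$ also when $n=\ell+1$.

To see this, let $n=\ell+1\ge3$, $\pi_{\ell-1}(\M)\ne0$ and $\Omega=B_1'\times(0,1)$. Let $F\subset(0,1)$ be a self-similar Cantor set of dimension less than $1-\alpha$, so that $\dist(\cdot,F)^{-\alpha}$ is integrable on $(0,1)$. Take $p(x):=\ell-\frac12\zeta(x')\dist(x_n,F)^\alpha$, where $\zeta$ is a cutoff supported in $B'_{1/4}$ and equal to one near $0$. The datum $f(x'/|x'|)$ has finite energy; let $u$ be a minimizer with this trace. Step 3 applies to the cylinders $\{|x'|=t\}$ with $1/4<t<1/2$. It shows that every disc $\overline{B'_{1/2}}\times\{x_n\}$ meets $\Sigma(u)$. Hence $\dim_\Hm(\Sigma(u)\cap\{p=\ell\})\ge\dim_\Hm F$.
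\end{remark}

\subsection{Proof of Corollary \ref{C}}
Assume \emph{a}. Then $\M$ is $(\ell-1)$-connected for every integer $\ell\le\min\{\gamma,n-2\}$, so $p\ge n-1$ on $\Res$. By Theorem \ref{T2}, the set $\Sigma(u)\cap\Res$ is $\Hm^1$-null, and it is empty if $\gamma_1>n-1$. By Theorem \ref{T1}, the set $\Sigma(u)\setminus\Res$ is empty if $\gamma_1\ge n$. Otherwise it is a countable union of rectifiable sets of dimension at most $n-[\gamma_1]-1<n-\gamma_1$. This proves \emph{b}. It also proves the last assertion, because $n-[\gamma_1]-1\ge1$ when $\gamma_1<n-1$.

Clearly \emph{b} implies \emph{c}. If \emph{a} fails for some $j$, then Theorem \ref{T3} with $\ell=j+1$ shows that \emph{c} fails.\qed

\end{document}
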